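\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Strings with negative tension in a hot SU(N) gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the free energy per unit length $\tau$ of the strings at which
$Z(N)$ interfaces meet in deconfined SU(N) gauge theory, using the weak
coupling effective action of the theory itself. For SU(3) we find
$\tau=-4\pi^2T^2/(3\sqrt3\,g^2)$ at leading order. Through next-to-leading
order $\tau=-(\sqrt3/10)\,\sigma^2/p$, where $\sigma$ is the interface tension
and $p$ is the pressure. For general $N$ we show that no junction of four or
more interfaces minimizes the leading order free energy. For three interfaces
with arbitrary charges $k_1+k_2+k_3=N$ we prove, at this order, that
$-\tau_*\le\tau<-\frac56\tau_*$, where
$\tau_*=(4\pi^2T^2/g^2N)\,k_1k_2k_3/\sqrt{k_1k_2+k_2k_3+k_3k_1}$.
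The core of a minimizing string has the full center symmetry of the confining
phase only for $N=3$. The SU(3) tension is compatible with published lattice
data at weak coupling.
\end{abstract}

\maketitle

\section{Introduction}

The deconfined phase of a non-Abelian gauge theory is of interest for
heavy-ion collisions and for the early universe, and it retains a non-trivial
vacuum structure even at temperatures where the coupling is weak. In pure
SU(N) gauge theory the Polyakov loop $l$ has a non-zero expectation value above
the critical temperature $T_c$ \cite{plkv}. The center symmetry $Z(N)$ is then
broken, and the $N$ resulting vacua are separated by interfaces whose tension
$\sigma$ can be calculated in perturbation theory \cite{bgkp,gka1,gka2}.

Layek, Mishra and Srivastava \cite{lms} pointed out that $l$ must vanish on a
line where all $N$ vacua meet. They interpreted this line as a string with a
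confining core. For $N=3$ they minimized the energy numerically in Pisarski's
model \cite{psrsk}, and estimated a core energy of 2.7 GeV/fm at $T=400$ MeV.
The formation and collisions of these defects have since been simulated in
similar models \cite{gupta,bds}. Digal, Shaw and Mamale \cite{dsm} have
observed the string in SU(3) lattice gauge theory. They measured the combined
free energy of the string and its interfaces, and noted that no weak coupling
result was available for the core.

The estimate of ref.~\cite{lms} depends on the model. It also depends on the
radius $r_0$ at which the core is taken to end. The free energy per unit length
inside a large radius $R$ behaves as
\begin{equation}
F(R)/L_z=R\sum_{\rm walls}\sigma+\tau+o(1),
\label{deftau}
\end{equation}
so the core energy of ref.~\cite{lms} is $\tau+3\sigma r_0$. The part which
belongs to the string alone is $\tau$, and we call it the string tension.

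We will calculate $\tau$ from the high temperature effective action of the
gauge theory, with no model parameters. For SU(3) we obtain it in closed form
through next-to-leading order. For every $N$, and every junction of three
interfaces, we obtain upper and lower bounds at leading order which differ by
less than a sixth. For SU(4) they differ by less than two percent. The tension
is always negative. We also find that for $N\ge4$ the junction of $N$
interfaces considered in ref.~\cite{lms} can lower its free energy by
splitting, and that the minimizing strings do not have a confining core.

The plan of the paper is as follows. Section II recalls the effective action.
In section III we discuss the interfaces and reduce the junction problem to one
with three fields. Section IV derives the bounds and treats junctions of more
than three interfaces. Section V gives the SU(3) profile, the next-to-leading
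order tension and a comparison with lattice data. Conclusions are in section VI.

The three field problem has a history outside gauge theory. Its energy
functional turns out to be one used for ternary mixtures \cite{boyer}. For
three equal tensions, Lin, Widom and Sekerka \cite{lws} found numerically that
the line tension is negative. For the same symmetric case Geng \cite{geng} has
recently given an explicit junction solution, together with first order
equations and a completion of squares containing a Jacobian term, and has used
them to classify the minimizers. The profile in Eq.~(\ref{softmax}), its
minimality, and the equal weight case of Eq.~(\ref{identity}) are therefore not
new. What we add is the reduction of the gauge theory to this functional, the
identity for unequal tensions, the matching upper bound, and the
next-to-leading order result. Negative junction tensions given by an area in
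field space are also familiar from supersymmetric models \cite{susy}.

\section{The effective action for the Polyakov loop}

Let $L(\bm x)=P\exp\bigl(ig\int_0^{1/T}A_0\,dx_0\bigr)$, so that
$l=\frac1N{\rm tr}\,L$. The eigenvalues of $L$ can be written in a unique way,
continuous in $L$, as $e^{2\pi iq_a}$ with
\begin{equation}
\sum_aq_a=0,\qquad q_1\ge q_2\ge\dots\ge q_N\ge q_1-1 .
\end{equation}
The gaps between neighboring eigenvalues on the unit circle are
$d_a=q_a-q_{a+1}$ for $a<N$, and $d_N=1-q_1+q_N$. They are non-negative and add
up to one. In the vacuum labeled $a$ we have $d_a=1$ and $L=e^{-2\pi ia/N}$.

At leading order the free energy is the classical electric energy plus the one
loop potential \cite{gpy,bgkp}. Spatial gauge fields and gradients of the
eigenvectors of $L$ add only non-negative terms, so we set them to zero. We
measure lengths in units of $1/m_D$, where $m_D^2=g^2NT^2/3$. For a
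configuration independent of $z$ the free energy per unit length is then $BE$,
with
\begin{equation}
B=\frac{4\pi^2T^2}{g^2N},\qquad
E=\int d^2x\sum_{a<b}e(q_a-q_b),\qquad
e(q)=|\nabla q|^2+q^2(1-q)^2 .
\label{action}
\end{equation}
Note that $e(q)=e(1-q)$. Sections III and IV concern this functional.

The next order is also known. With $\lambda=g^2N/16\pi^2$, it amounts to the
replacement
\begin{equation}
e(q)\to[1+\epsilon(q)]\,|\nabla q|^2+(1-5\lambda)\,q^2(1-q)^2 .
\label{nlo}
\end{equation}
The kinetic correction is
$\epsilon(q)=\frac{11}{3}\lambda[\psi(q)+\psi(1-q)+{\rm const}]$, where $\psi$
is the digamma function and the constant depends on the definition of $g$
\cite{bgkp,gka1}. We will use only that $\epsilon(q)=\epsilon(1-q)$ and that
$q(1-q)\epsilon(q)$ is bounded. The two loop potential is $-5\lambda$ times the
one loop potential for all values of the $q_a$ \cite{dgk}. To the same order
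the pressure is \cite{gpy}
\begin{equation}
p=\frac{(N^2-1)\pi^2T^4}{45}\,(1-5\lambda).
\label{pressure}
\end{equation}

\section{Variational technique and the $Z(N)$ interface profile}

Consider first a planar interface of charge $k$, between the vacua $a$ and
$a+k$. Exactly $k(N-k)$ of the differences $q_a-q_b$ run between 0 and 1.
Since $e(q)\ge2q(1-q)|q'|$, each of them costs at least $1/3$. The minimum is
reached when they all follow the profile
\begin{equation}
f(s)=\frac{1}{1+e^{-s}}
\end{equation}
or its reflection, with the remaining differences constant. This gives the
known tension $\sigma_k=Bm_D\,k(N-k)/3$ \cite{gka1}.

Now take three different vacua $a_1,a_2,a_3$. In what follows $(i,j,m)$ is a
permutation of $(1,2,3)$. Cutting the circle at the three gaps $d_{a_i}$
divides the eigenvalues into three clusters. Let $k_i$ be the size of the
cluster which does not touch the gap $a_i$, and define
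\begin{equation}
w_i=k_jk_m .
\end{equation}
The interface between $a_i$ and $a_j$ has charge $k_m$. Its tension, in units
of $Bm_D$, is $k_m(N-k_m)/3=(w_i+w_j)/3$.

The balance of forces at the junction is described by a triangle with vertices
$\bm z_1,\bm z_2,\bm z_3$, ordered counterclockwise, and sides
$|\bm z_i-\bm z_j|=w_i+w_j$. We put the origin at the center of its inscribed
circle. The tangents from $\bm z_i$ to this circle have length $w_i$. The
radius $\rho$ of the circle and the angles $\alpha_i$ of the triangle are
therefore given by
\begin{equation}
\rho=\sqrt{\frac{w_1w_2w_3}{w_1+w_2+w_3}}
=\frac{k_1k_2k_3}{\sqrt{k_1k_2+k_2k_3+k_3k_1}},\qquad
\tan\frac{\alpha_i}{2}=\frac{\rho}{w_i}.
\label{rho}
\end{equation}
Let $\bm n_{ij}=(\bm z_i-\bm z_j)/(w_i+w_j)$. The vacuum $a_i$ occupies the
sector
$\Omega_i=\{\bm x:\ \bm n_{ij}\cdot\bm x\ge0,\ \bm n_{im}\cdot\bm x\ge0\}$.
The three interfaces then have normals $\bm n_{ij}$, and their forces cancel.
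The antistring is the mirror image and has the same tension.

We call a configuration admissible if it has bounded gradient and if, for some
constants $K,\kappa>0$,
\begin{equation}
d_{a_i}(\bm x)\le Ke^{-\kappa\,{\rm dist}(\bm x,\Omega_i)},\qquad
d_a(\bm x)\le Ke^{-\kappa|\bm x|}\quad(a\ne a_1,a_2,a_3).
\label{adm}
\end{equation}
No symmetry is imposed. If $E_R$ is the energy in the disc $|\bm x|<R$, we set
\begin{equation}
\hat\tau=\liminf_{R\to\infty}
\Bigl[E_R-\frac R3\sum_{i<j}(w_i+w_j)\Bigr],\qquad
\tau=B\inf\hat\tau ,
\end{equation}
where the infimum is over admissible configurations. Our bounds will not
require that it be attained. (For existence theorems see ref.~\cite{exist}.)

We now reduce the problem to three fields. Choose one eigenvalue from each
cluster. These divide the circle into fractions $c_1,c_2,c_3$, where $c_i$
contains the gap $a_i$. Thus $c_i\ge0$, $\sum_ic_i=1$, and $c_i$ obeys a bound
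of the same form as $d_{a_i}$. Define
\begin{equation}
{\cal E}(c)=\sum_{i=1}^3w_i\bigl[\,|\nabla c_i|^2+c_i^2(1-c_i)^2\bigr].
\label{three}
\end{equation}
There are $k_1k_2k_3$ such choices. A pair of eigenvalues from the two clusters
adjacent to the gap $a_i$ occurs in $k_i$ of them, and $k_iw_i=k_1k_2k_3$.
Hence
\begin{equation}
\sum_{a<b}e(q_a-q_b)=\frac{1}{k_1k_2k_3}\sum_{\rm choices}{\cal E}(c)
+\sum_{\substack{a<b\\ \text{same cluster}}}e(q_a-q_b).
\label{reduce}
\end{equation}
The last sum is non-negative. It vanishes when the eigenvalues within each
cluster coincide, and any three fields $c_i$ can be realized in this way. The
infimum for SU(N) is therefore equal to the infimum for Eq.~(\ref{three}).
Moreover the last sum must vanish for any minimizer, so by Eq.~(\ref{adm}) a
minimizer has at most three distinct eigenvalues at each point.

\section{Junctions of $Z(N)$ interfaces, the string tension}

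We begin with the lower bound. For three plane vectors with
$\bm X_1+\bm X_2+\bm X_3=0$ define
\begin{equation}
Q(X)=\sum_iw_i|\bm X_i|^2+2\rho\,\bm X_1\times\bm X_2 .
\label{Q}
\end{equation}
This expression is cyclically symmetric, because
$\bm X_1\times\bm X_2=\bm X_2\times\bm X_3=\bm X_3\times\bm X_1$. If
$\bm X_1$ and $\bm X_2$ are regarded as complex numbers, $Q$ is a Hermitian
form with diagonal entries $w_1+w_3$ and $w_2+w_3$, and off-diagonal entries
$w_3\pm i\rho$. Its determinant $w_1w_2+w_2w_3+w_3w_1-\rho^2$ is positive,
since $\rho^2<w_1w_2$. So $Q$ is positive definite. We also define
\begin{equation}
\bm P_i=c_i\,(c_j\bm n_{ij}+c_m\bm n_{im}),\qquad
\bm\Phi=\frac13\sum_i\bm z_i\,(3c_i^2-2c_i^3),
\end{equation}
for which $\sum_i\bm P_i=0$. We claim that for arbitrary weights
\begin{equation}
{\cal E}(c)=Q(\nabla c-P)+\nabla\cdot\bm\Phi
-2\rho\,\nabla c_1\times\nabla c_2 .
\label{identity}
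\end{equation}

To see this, expand $Q(\nabla c-P)=Q(\nabla c)+Q(P)-2Q(P,\nabla c)$, where the
last term is the associated bilinear form. The first term is the gradient
energy plus $2\rho\nabla c_1\times\nabla c_2$. For the second term we use
$\bm n_{ij}\cdot\bm n_{im}=\cos\alpha_i$, together with
$\bm n_{31}\times\bm n_{12}=\sin\alpha_1$ and its cyclic permutations. These
give
\begin{align}
\sum_iw_i|\bm P_i|^2&=\sum_iw_ic_i^2(1-c_i)^2
-2c_1c_2c_3\sum_ic_i\,w_i(1-\cos\alpha_i),\\
\bm P_1\times\bm P_2&=c_1c_2c_3\sum_ic_i\sin\alpha_i .
\label{PxP}
\end{align}
By Eq.~(\ref{rho}), $w_i(1-\cos\alpha_i)=\rho\sin\alpha_i$. The terms with
$c_1c_2c_3$ thus cancel, and $Q(P)$ is exactly the potential energy.

It remains to find the bilinear term. Let $J$ be the counterclockwise rotation
by a right angle. The coefficient of $c_1c_2$ in $Q(P,\nabla c)$ is
\begin{equation}
(w_1\bm n_{12}+\rho J\bm n_{12})\cdot\nabla c_1
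+(-w_2\bm n_{12}+\rho J\bm n_{12})\cdot\nabla c_2 .
\end{equation}
The inscribed circle touches the side 12 at the point $\rho J\bm n_{12}$, so
the two vectors in brackets are $\bm z_1$ and $\bm z_2$. Adding the cyclic
permutations we get
$2Q(P,\nabla c)=2\sum_ic_i(1-c_i)\,\bm z_i\cdot\nabla c_i=\nabla\cdot\bm\Phi$.
This proves Eq.~(\ref{identity}).

We now integrate over the disc of radius $R$. The bisectors of the sectors
divide its boundary into three arcs, each crossing one interface. On the arc
crossing the interface 12, $c_3$ is exponentially small in $R$, and up to such
terms
$3\bm\Phi=\bm z_2+(w_1+w_2)(3c_1^2-2c_1^3)\,\bm n_{12}$.
Compare this with the field $\bm\Phi_0$ which equals $\bm z_i/3$ in $\Omega_i$.
The difference is parallel to $\bm n_{12}$, and by Eq.~(\ref{adm}) it is of
order $e^{-\kappa|\bm n_{12}\cdot\bm x|}$. The radial component of
$\bm n_{12}$ is $\bm n_{12}\cdot\bm x/R$, so the flux of the difference is
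$O(1/R)$. The flux of $\bm\Phi_0$ is the sum of its jumps across three rays of
length $R$. This is $\frac R3\sum_{i<j}(w_i+w_j)$, precisely the interface
energy.

The Jacobian integrates to $\oint c_1\,dc_2$. The arcs crossing the interfaces
23 and 31 do not contribute as $R\to\infty$, because $c_1$ or $c_2$ is
exponentially small there. The remaining arc gives
$\int_0^1(1-c_2)\,dc_2=1/2$. For every admissible $c$ we therefore have
\begin{equation}
\hat\tau=-\rho+\int d^2x\;Q(\nabla c-P)\ \ge\ -\rho .
\label{lower}
\end{equation}

Equality requires $\nabla c_i=\bm P_i$. Since the Jacobian has a non-zero
integral, there is a region where all $c_i$ are positive. There these equations
read
\begin{equation}
\nabla\ln(c_1/c_2)=\bm n_{12}-c_3\bm D,\qquad
\bm D=\bm n_{12}+\bm n_{23}+\bm n_{31},
\end{equation}
and cyclic permutations. For equal charges $\bm D=0$, and the solutions are the
translates of
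\begin{equation}
c_i=\frac{e^{\bm b_i\cdot\bm x}}
{e^{\bm b_1\cdot\bm x}+e^{\bm b_2\cdot\bm x}+e^{\bm b_3\cdot\bm x}},\qquad
\bm b_i=\frac{\bm z_i}{2w_i}.
\label{softmax}
\end{equation}
Here the $\bm b_i$ have length $1/\sqrt3$ and make angles of $120^\circ$. This
is the symmetric solution of ref.~\cite{geng} in our variables. For unequal
charges $\bm D\ne0$. Taking the curl then makes every $\bm P_i$ parallel to
$\bm D$, which contradicts Eq.~(\ref{PxP}). In that case no configuration
saturates the bound, and we need to show that it is nearly saturated.

We do so with a trial configuration which solves the first order equations
exactly in one direction. Label the vacua so that $w_1$ is the largest weight,
and set
\begin{equation}
C=\cos\frac{\alpha_1}{2},\quad S=\sin\frac{\alpha_1}{2},\quad
\Lambda=\frac{w_1}{w_2+w_3},\quad \gamma=\frac{w_3-w_2}{w_2+w_3}.
\end{equation}
With the $x$ axis along $\bm z_1$ we have $\bm n_{12}=(C,-S)$,
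$\bm n_{13}=(C,S)$ and $\bm n_{23}=(\gamma C,(2\Lambda+1)S)$. Write
\begin{equation}
c_1=f(u),\qquad c_2=(1-c_1)\,t,\qquad c_3=(1-c_1)(1-t),\qquad t=f(v).
\end{equation}
The equations $\nabla c_i=\bm P_i$ become
\begin{equation}
\nabla u=\bigl(C,\,-S(2t-1)\bigr),\qquad
\nabla v=(1-c_1)\,\bm n_{23}+c_1\,(0,2S).
\label{uv}
\end{equation}
Our trial configuration is
\begin{equation}
u=Cx-h(y),\qquad v=\omega(y)+\gamma\bigl(\ln c_1+\tfrac56\bigr).
\label{trial}
\end{equation}
With $t_0=f(\omega)$ and $h(0)=\omega(0)=0$, the functions $h$ and $\omega$ are
defined by
\begin{equation}
h'=S(2t_0-1),\qquad \omega'=2SM,\qquad
M=\Lambda+\tfrac12+\gamma\bigl(t_0-\tfrac12\bigr).
\end{equation}
Since $w_1$ is the largest weight, $\Lambda\ge(1+|\gamma|)/2$, and so
$1\le M\le\Lambda+1$.

Let us check that this configuration is admissible. The function $\omega$ has
the sign of $y$ and $|\omega|\ge2S|y|$. Hence $h=S|y|+O(1)$ and
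$u=\min(\bm n_{12}\cdot\bm x,\bm n_{13}\cdot\bm x)+O(1)$. We also have
$\omega=(2\Lambda+1)Sy+\gamma h$ and $\ln c_1=\min(u,0)+O(1)$. Thus
$v=\omega+O(1)$ inside $\Omega_1$, and $v=\bm n_{23}\cdot\bm x+O(1)$ outside
it. Each $c_i$ therefore decays exponentially with the distance from
$\Omega_i$, as required.

The $x$ components of Eq.~(\ref{uv}) hold exactly. In the $y$ components the
left sides exceed the right sides by $2S\delta$ and $2Sc_1(M-1)$ respectively,
where $\delta=t-t_0$. All three vectors $\nabla c_i-\bm P_i$ point along $y$,
so the cross product in $Q$ drops out, and
\begin{align}
Q&=4S^2c_1^2(1-c_1)^2\,H,\nonumber\\
H&=w_1\delta^2+w_2t^2\bigl[(1-t)(M-1)-\delta\bigr]^2
+w_3(1-t)^2\bigl[t(M-1)+\delta\bigr]^2 .
\end{align}
We change variables using $dx\,dy=dc_1\,d\omega/[2SCM\,c_1(1-c_1)]$ and
$S/C=\rho/w_1$. This gives
\begin{equation}
\int Q\,d^2x=2\rho\int_0^1dc_1\,c_1(1-c_1)
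\int_{-\infty}^{\infty}d\omega\,\frac{H}{w_1M}.
\label{excess}
\end{equation}

To bound $H$ we apply $(a+b)^2\le3a^2+\frac32b^2$, with $a=\mp\delta$, to the
two square brackets. We then use $w_2t^2+w_3(1-t)^2\le w_1$, $M\ge1$ and
$(M-1)^2\le\Lambda M$. The result is
\begin{equation}
\frac{H}{w_1M}\le4\delta^2+\tfrac32\,t^2(1-t)^2 .
\end{equation}
At fixed $c_1$, the function $t$ is $t_0$ shifted in $\omega$ by
$\gamma(\ln c_1+\frac56)$. Hence
$\int t^2(1-t)^2d\omega=\int f'^2d\omega=\frac16$, and the Cauchy--Schwarz
inequality gives $\int\delta^2d\omega\le\frac16\gamma^2(\ln c_1+\frac56)^2$.
Finally $\int_0^1c(1-c)(\ln c+\frac56)^2dc=\frac{13}{216}$, so that
\begin{equation}
\int Q\,d^2x\le\rho\Bigl(\frac{13\gamma^2}{162}+\frac1{12}\Bigr)
\le\frac{53}{324}\,\rho<\frac\rho6 .
\end{equation}
Combining this with Eq.~(\ref{lower}), we obtain for all $N$ and all charges
\begin{equation}
-\tau_*\le\tau<-\frac56\,\tau_*,\qquad
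\tau_*=\frac{4\pi^2T^2}{g^2N}\,
\frac{k_1k_2k_3}{\sqrt{k_1k_2+k_2k_3+k_3k_1}},
\label{main}
\end{equation}
with $\tau=-\tau_*$ when the three charges are equal.

When two charges are equal we may instead label the vacua so that $w_2=w_3$,
whether or not $w_1$ is the largest weight. Then $\gamma=\delta=0$ and
$M=\Lambda+\frac12$ is a positive constant. The trial configuration is still
admissible, and Eq.~(\ref{excess}) can be evaluated exactly:
\begin{equation}
\tau\le-\tau_*\Bigl[1-\frac{(2\Lambda-1)^2}{36\Lambda(2\Lambda+1)}\Bigr].
\end{equation}
For SU(4) the only set of charges is $(2,1,1)$. Here $\Lambda=1/4$ and the
bracket is $53/54$, so that $-8.83<g^2\tau/T^2<-8.66$.

We next consider $n\ge4$ straight interfaces leaving a common core. Let the
successive sectors contain the vacua $a_1,\dots,a_n$, with opening angles
$\theta_1,\dots,\theta_n$ adding up to $2\pi$. We will show that the energy in
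a large disc can be lowered by an amount proportional to $R$, with the boundary
values fixed. The structure of the core is then irrelevant. We use the idea of
representing tensions as Euclidean distances \cite{lawlor}, which has recently
been applied to exclude higher junctions of grain boundaries \cite{grain}.

Such a representation exists in our case because, for $0\le s\le1$,
\begin{equation}
s^2(1-s)^2=\frac{3}{2\pi^4}\sum_{\nu=1}^\infty
\frac{|1-e^{2\pi i\nu s}|^2}{\nu^4}.
\end{equation}
Assign to the vacuum $a$ the vector $\Psi_a$ with components
$e^{2\pi i\nu a/N}/\nu^2$. Taking $s=k/N$, we see that the tension between the
vacua $a$ and $b$ is a fixed multiple of $|\Psi_a-\Psi_b|$. The $N$ vectors are
linearly independent, as their first $N$ components show. In particular no four
of them lie in a plane.

Let $\phi_j$ be the exterior angles of the closed polygon
$\Psi_{a_1},\dots,\Psi_{a_n}$. By Fenchel's theorem \cite{milnor},
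$\sum_j\phi_j\ge2\pi$, with equality only for a plane convex polygon traversed
once. For $n\ge4$ equality is impossible, so $\theta_j<\phi_j$ for some $j$.
Let the two interfaces bounding that sector have tensions $\sigma,\sigma'$ and
unit directions $\bm e,\bm e'$. Let $\sigma''$ be the tension between
$a_{j-1}$ and $a_{j+1}$, which is zero if these vacua coincide. Then
\begin{equation}
|\sigma\bm e+\sigma'\bm e'|^2-\sigma''^2
=2\sigma\sigma'(\cos\theta_j-\cos\phi_j)>0 .
\end{equation}
Move the inner ends of these two interfaces a distance $\eta R$ along
$\sigma\bm e+\sigma'\bm e'$, and join the new vertex to the old one by an
interface of tension $\sigma''$. The interface energy changes by
$R\,[\eta(\sigma''-|\sigma\bm e+\sigma'\bm e'|)+O(\eta^2)]$, which is negative
for small $\eta$. Smoothing the fields at the vertices and at the boundary
costs an energy which stays bounded as $R$ grows. No junction with $n\ge4$ is
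therefore a minimum.

This includes the symmetric junction of $N\ge4$ elementary interfaces. The
argument does not exclude a metastable core. It also does not apply to the
SU(4) model of ref.~\cite{bds}, where a fourfold string was found numerically
with a different potential.

We can now describe the core of a minimizing string. By Eq.~(\ref{reduce}), $L$
has at most three distinct eigenvalues at each point. The spectrum of $L$ is
invariant under $Z(N)$ only if it consists of $N$ distinct, equally spaced
eigenvalues. For $N\ge4$ the center symmetry is thus nowhere fully restored.
For $N=3k$ with equal charges, Eq.~(\ref{softmax}) gives $l=0$ on the axis, but
$|{\rm tr}\,L^3|=N$ there, and only a $Z(3)$ subgroup is restored. If one
charge $k_i$ exceeds $N/2$, then $|l|\ge(2k_i-N)/N$ everywhere and $l$ has no
zero at all.

\section{The SU(3) string, its profile and two loop tension}

For SU(3) all $w_i=1$, and the $c_i$ are the three gaps themselves. The string
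is given by Eq.~(\ref{softmax}), and the Polyakov loop follows from
\begin{equation}
|l|^2=\frac13+\frac29\sum_i\cos2\pi c_i .
\end{equation}
Near the axis $|l|\simeq\pi m_Dr/9$, where $r$ is the physical distance. In the
middle of each interface, far from the axis, $|l|\to1/3$. The leading order
tensions are
\begin{equation}
\sigma_0=\frac{8\pi^2T^3}{9g},\qquad
\tau_0=-\frac{4\pi^2T^2}{3\sqrt3\,g^2}.
\label{lo}
\end{equation}
The negative sign does not signal an instability. If the string is deformed
along $z$, each cross section still obeys Eq.~(\ref{lower}), and the $z$
derivatives only add energy.

Since the solution is stationary, the first correction to $\tau$ is found by
evaluating the new terms of Eq.~(\ref{nlo}) on it and subtracting the
correction to the interfaces. The three fields contribute equally, so we
consider $c_1=f(u)$. From Eq.~(\ref{softmax}),
\begin{equation}
u=\frac{\sqrt3}{2}\,x-\ln\Bigl(2\cosh\frac y2\Bigr),\qquad
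|\nabla u|^2=1-\frac14\,{\rm sech}^2\frac y2,\qquad
dx\,dy=\frac{2}{\sqrt3}\,du\,dy .
\end{equation}
Far from the axis, $u$ is the signed distance from the interface 12 or 13. A
curve of constant $u$ therefore leaves the disc at
$|y|=\frac{\sqrt3}{2}R-\frac u2+O((1+u^2)/R)$. Let $G(u)$ be any even function
which decays exponentially. The term linear in $u$ then drops out of the
integral, and we get
\begin{align}
\int_{|\bm x|<R}G(u)\,d^2x&=2R\int G\,du+o(1),\label{sum1}\\
\int_{|\bm x|<R}G(u)\,|\nabla u|^2\,d^2x
&=\Bigl(2R-\frac{2}{\sqrt3}\Bigr)\int G\,du+o(1).\label{sum2}
\end{align}
In the second line we used $\int\frac14{\rm sech}^2(y/2)\,dy=1$. As a check,
take $G=f^2(1-f)^2$, whose integral is $1/6$. Adding the two equations and
multiplying by three gives $E_R=2R-1/\sqrt3+o(1)$, in agreement with
Eq.~(\ref{lower}).

The correction to the potential has the form of Eq.~(\ref{sum1}), with
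$G=-5\lambda f^2(1-f)^2$. The kinetic correction has the form of
Eq.~(\ref{sum2}), with $G=\epsilon(f)f^2(1-f)^2$. This function is even and
decays exponentially, by the two properties of $\epsilon$ noted in section II.
With $I=\int_0^1\epsilon(q)\,q(1-q)\,dq$, the total change is
\begin{equation}
\delta E_R=6R\Bigl(I-\frac{5\lambda}{6}\Bigr)-2\sqrt3\,I+o(1).
\end{equation}
Comparing with $E_R=2R-1/\sqrt3$ we read off
\begin{equation}
\frac{\delta\sigma}{\sigma_0}=3I-\frac{5\lambda}{2},\qquad
\frac{\delta\tau}{\tau_0}=6I=2\,\frac{\delta\sigma}{\sigma_0}+5\lambda .
\label{shift}
\end{equation}
The same integral $I$ thus controls the interface and the string. For the
coupling defined in ref.~\cite{gka1}, that paper gives
$\delta\sigma/\sigma_0\simeq-13.0\,\lambda$, and hence
$\delta\tau/\tau_0\simeq-21.0\,\lambda$.

There is a more useful way to state this. By Eq.~(\ref{pressure}), the term
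$5\lambda$ in Eq.~(\ref{shift}) is $-\delta p/p$. The correction of order $g^2$
therefore cancels in $\tau p/\sigma^2$. Inserting the leading order values we
find
\begin{equation}
\tau=-\frac{\sqrt3}{10}\,\frac{\sigma^2}{p}
\label{universal}
\end{equation}
through relative order $g^2$. The coupling and the renormalization scheme have
both dropped out. The gradient expansion behind Eq.~(\ref{nlo}) fails where a
gap is of order $g$ or smaller. For the interface, such soft effects first
enter at relative order $g^3$ \cite{gka2}. We expect the same here, possibly
with a factor $\ln g$, but we have not calculated that term.

Weak coupling is not reliable at $2T_c$, so a comparison with ref.~\cite{lms}
can only be indicative. With their value $\sigma=7$ GeV/fm$^2$ and the free
gluon pressure at 400 MeV, Eq.~(\ref{universal}) gives $\tau\simeq-1.5$ GeV/fm.
This does not conflict with their positive core energy. Their fit has
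$\tau+3\sigma r_0=2.7$ GeV/fm and $3\sigma=23$ GeV/fm$^2$. It implies $\tau<0$
as soon as $r_0$ exceeds 0.12 fm, which is a quarter of the wall thickness they
report.

A more direct comparison is possible with ref.~\cite{dsm}. Its Tables III and
IV give the excess action $X(R)$ inside discs around the string, on lattices
with spacing $a$ and $N_z=4$. We read these entries as
$\partial(F/T)/\partial\beta$ with $\beta=6/g^2$, as indicated by the
$\beta^{-1/2}$ behavior which the authors report for the interface part. The
interface term cancels in the combination $2X(10a)-X(20a)$. For large discs
Eq.~(\ref{lo}) then predicts
\begin{equation}
2X(10a)-X(20a)\simeq-\frac{2\pi^2}{9\sqrt3}\,\frac{N_z}{N_\tau}.
\end{equation}
The next-to-leading term in $\tau/T^2$ is independent of $\beta$ and does not
contribute. For $N_\tau=2$ the prediction is $-2.53$. The published entries at
the six weakest couplings give
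\begin{center}
\begin{tabular}{c|cccccc}
$\beta$ & 10 & 11 & 12 & 13 & 14 & 15\\ \hline
$2X(10a)-X(20a)$ & $-3.1(8)$ & $-2.1(7)$ & $-3.3(6)$ & $-2.6(6)$ & $-2.8(5)$
& $-2.5(5)$
\end{tabular}
\end{center}
where we have combined the quoted errors in quadrature. The values scatter more
at smaller $\beta$. For $N_\tau=4$ the prediction is $-1.27$, and the entries
at $\beta=10,11,12$ give $-2.7(1.9)$, $-2.5(1.5)$ and $-2.5(1.4)$.

These lattices are coarse and short in $z$. Indeed, at $N_\tau=2$ and
$\beta=15$ the slope of $X(R)$ is about 1.7 times its continuum one loop value.
A rescaling of the potential changes $\sigma_0$ but not $\tau_0$, which may be
why the intercept fares better. We regard the agreement as a check of the sign
and size of $\tau$, and not as a precision test.

Finally we comment on quarks. They break the center symmetry and split the
vacua, so there is no static junction and Eq.~(\ref{deftau}) acquires a term
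proportional to $R^2$. Our results apply to the pure gauge theory. They concern
Euclidean free energies, and do not depend on whether the interfaces can be
regarded as objects in real time \cite{smlg}.

\section{Conclusions}

We have calculated the tension of the strings of ref.~\cite{lms} from the high
temperature effective action of SU(N) gauge theory. For SU(3) it is given by
Eq.~(\ref{lo}), and through next-to-leading order it equals
$-(\sqrt3/10)\,\sigma^2/p$. For general $N$, only junctions of three interfaces
minimize the leading order free energy. Their tension is negative and lies in
the range given by Eq.~(\ref{main}). A core with the full symmetry of the
confining phase is special to three colors.

We have not found the exact tension for unequal charges, and our calculation
does not cover temperatures near $T_c$. All three quantities in
Eq.~(\ref{universal}) can be measured on the lattice. It would be interesting
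to see how far down in temperature this relation survives, and whether a
fourfold junction in SU(4) splits into two strings of charges $(2,1,1)$.

\end{document}
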